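\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Est}{\operatorname{Est}}
\newcommand{\softmax}{\operatorname{softmax}}
\newcommand{\polylog}{\operatorname{polylog}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Exact Sampling from Transformers without a KV-Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of generating text from a transformer without changing its output distribution.
Consider a model with $L$ layers, vocabulary $\Sigma$, attention scores bounded by $\rho$, and token-wise maps that are analytic with constant $\Lambda$.
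We sample its next token \emph{exactly}, with no KV-cache, after reading
\[
e^{4\rho}(\Lambda\rho)^{O(L)}\log|\Sigma|
\]
tokens of the context in expectation. Neither this number nor the running time depends on the length of the context.
For scores as large as $c\log n$, constant depth and width $n^{o(1)}$, we generate $n$ tokens within total variation distance $n^{-10}$ in time $n^{2-\Omega(1/c)}$. Under SETH the saving must vanish as $c$ grows.
Finally, if the text itself is not kept, we show that the memory needed is $\min\{n,e^\rho\sqrt n\}$ up to $n^{o(1)}$ factors.
\end{abstract}

\section{Introduction}
A transformer~\cite{Vas17} writes text one token at a time, and each new token attends to the keys and values of all earlier ones.
Storing and reading this KV-cache is the main cost of long contexts.
Liberty, Andoni and Kleiner~\cite{LAK26} showed that one head, with centered unit keys and queries of norm $\rho$, can be compressed to $O(\sqrt d\,e^{\rho+o(\rho)}/\eps)$ pairs at error $\eps$, and that this is nearly optimal.
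Later work sharpened the bound~\cite{Coh26} and treated streams~\cite{CFI26}.

These guarantees concern one attention call, while the user sees only the generated text.
An error in one call passes through later layers, is written into the cache, and recurs at every step.
A bias of $\eps$ in the logits can be detected after about $1/\eps^2$ tokens, and the bounds above diverge as $\eps\to0$.
We ask what it costs to leave the distribution of the text unchanged.
It turns out that sampling from a transformer is much cheaper than evaluating it.

\paragraph{Problem definition.}
A model maps a text $x_1,\dots,x_t\in\Sigma$ to logits $z\in\R^\Sigma$, and the next token is drawn from $\softmax(z)$.
A \emph{generator} receives a prompt and continues it to total length $n$.
It is \emph{$\delta$-lossless} if, for every prompt, the whole continuation is within total variation distance $\delta$ of the model's.
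It is \emph{exact} if $\delta=0$.
The model has depth $L$, width $d$, and attention scores in $[-\rho,\rho]$.
One parameter $\Lambda$ bounds the regularity of its token-wise maps, meaning the projections, normalizations and MLPs (see Section~\ref{sec:setup}).

\paragraph{Our contributions.}
The main result removes both the error and the cache.

\begin{theorem}[See full Theorem~\ref{thm:exact}]\label{thm:intro1}
Given random access to the text and no other stored information, the next token can be sampled exactly after reading $e^{4\rho}(\Lambda\rho)^{O(L)}\log|\Sigma|$ tokens in expectation.
The expected time is polynomial in this number and linear in the cost of one token-wise map.
\end{theorem}

In particular, every fixed softmax transformer with analytic activations, such as GELU or SwiGLU, can be sampled exactly in constant expected time per token, with no prefill.
For constant depth and $\rho=o(\log n)$, the time per token stays $n^{o(1)}$ even when the width and $\Lambda$ grow as $n^{o(1)}$.

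A head that singles out one token among $n$ needs scores of order $\log n$.
In that range we keep a low-precision cache and use it only to decide where to look.

\begin{theorem}[See full Theorems~\ref{thm:hash} and~\ref{thm:seth}]
Let $L=O(1)$, let $\Lambda$ and the cost of a token-wise map be $n^{o(1)}$, and let $\rho\le c\log n$ for a constant $c\ge1$.
There is an $n^{-10}$-lossless generator with expected time $n^{2-1/(70c)+o(1)}$.
Under SETH, no exponent below $2$ is achievable for all $c$.
\end{theorem}

Both algorithms reread the text. We also determine the size of a compressed cache that has to replace the text.

\begin{theorem}[See full Theorems~\ref{thm:stream} and~\ref{thm:streamLB}]
For constant depth and the remaining parameters $n^{o(1)}$, the worst-case memory of a one-pass $\frac1{10}$-lossless generator is $\min\{n,e^\rho\sqrt n\}$ bits, up to $n^{o(1)}$ factors.
\end{theorem}

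\paragraph{Limits of lossless generation.}
The number of tokens read in Theorem~\ref{thm:intro1} must be exponential in both $\rho$ and $L$, even for approximate sampling.
Smoothness is needed too: with ReLU units, exact sampling can require $\Omega(\sqrt t)$ reads (Theorem~\ref{thm:readLB}).
So is randomness in the output, since greedy decoding of a one-layer model can compute the majority of the text.
The exponential factors make our bounds far too large for deployed models. The results describe how the cost scales with the context length.

\paragraph{Discussion of the approach to Theorem~\ref{thm:intro1}.}
Give every attention edge a weight, and view the logits as a function $\Phi(W)$ of the weight matrix.
The true weights are the mean of a random sparse matrix.
Running the model on an average of such matrices is subsampling, and it is biased because $\Phi$ is nonlinear.

We show that $\Phi$ is holomorphic and bounded on a complex neighborhood whose radius does not depend on the context length.
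For any such function, the bias is a small multiple of the expected value of the same function at a random complex point, times a random phase.
Iterating this identity gives a geometric series, and we sample one of its terms.
The result is an estimate of the logits that is unbiased and also bounded with probability one.
It costs two forward passes on short random subsequences of the text, one of them with complex weights.
Bounded unbiased estimates of the logits suffice to draw the token exactly, although they never reveal its probability.

\subsection{Related work}
Earlier approaches to cheaper attention fall into four groups.
\begin{itemize}
\item \emph{Coresets and sketches:}
Discrepancy methods~\cite{KL19,KSH25,LAK26,Coh26,CFI26} approximate one head in space polynomial in $1/\eps$.
Communication lower bounds for one head appear in~\cite{HO25,KSH25,LAK26,CFI26}.
Our one-pass upper bound is built on the halving theorem of~\cite{LAK26}.
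\item \emph{Hashing and sampling:}
These methods locate the heavy keys and sample the others~\cite{MLE17,ZHDK23,HJK24,Magic25}.
As estimators of attention they cost $\mathrm{poly}(1/\eps)$. Lemma~\ref{lem:proposal} below is a routine instance of this idea.
\item \emph{Polynomial and geometric methods:}
These reach error $1/\mathrm{poly}(n)$, which is enough for lossless generation, but they need low dimension.
Alman and Song~\cite{AS23} obtain almost linear time for $d=O(\log n)$ and $\rho=o(\log n)$.
Arbitrary $\rho$ is handled in constant dimension in~\cite{GHS25,HC26}.
Our time bounds are polynomial in $d$. For conditional hardness see~\cite{AS23,Hav26}.
\item \emph{Speculative decoding:}
A cheap draft, possibly computed from a compressed cache, is corrected by rejection~\cite{LKM23,Tri24}.
The output is exact, but verification still runs full attention.
\end{itemize}
We know of no earlier exact sampler with sublinear work per token for general multi-layer models.

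\paragraph{Exact simulation from noisy estimates.}
Turning a coin of bias $p$ into one of bias $f(p)$ is the Bernoulli factory problem~\cite{KO94}.
Nacu and Peres~\cite{NP05} proved that analytic $f$ admit fast factories.
Lemma~\ref{lem:debias} is a version of that principle for vectors in any norm, with a cost independent of the dimension.
Its proof uses Lindeberg's replacement method and the random truncation of~\cite{RG15}.
Unbiased estimators of nested expectations are known~\cite{SW23}, but they are unbounded, and boundedness is what permits exact sampling~\cite{JT15}.
Sampling from a softmax of unknown means was solved in~\cite{DHKN17}. We give a short variant that uses the coin-merging step of~\cite{SG25}.
The low sensitivity of soft attention to single tokens was observed by Hahn~\cite{Hahn20}.

\section{Setup and notation}\label{sec:setup}

\noindent{\bf States and norms:}
The state $s_i^\ell$ of position $i$ entering layer $\ell$ consists of a residual vector and, for each of $H$ heads, a query, a key and a value, all in $\R^d$.
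We omit the head index. The norm of a tuple of vectors is the largest Euclidean norm of its parts. Logit vectors carry the $\ell_\infty$ norm.
Let $\cB$ be the set of states of norm at most $1$.
Let $\cD$ be the set of pairs $(s,a)$ of norm at most $1$, where $a$ lists one attention output per head.
For a real set $\cC$, we write $\cC_R$ for its open $R$-neighborhood in complex space.

\noindent{\bf Forward pass:}
With $q_i,k_i,v_i$ denoting the parts of $s_i^\ell$, the model computes
\begin{equation}\label{eq:model}
s_i^1=E_i(x_i)\in\cB,\qquad
a_i^\ell=\frac{\sum_{j\le i}e^{\rho q_i^Tk_j}v_j}{\sum_{j\le i}e^{\rho q_i^Tk_j}},\qquad
s_i^{\ell+1}=F_{\ell,i}(s_i^\ell,a_i^\ell),
\end{equation}
and $z=s_t^{L+1}$ is the logit vector. The maps may depend on the position. We take $\rho\ge1$ and do not assume that keys are centered.

\noindent{\bf Analytic maps:}
For some $\Lambda\ge2$, each $F_{\ell,i}$ is holomorphic and $\Lambda$-Lipschitz on $\cD_{1/\Lambda}$.
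It maps the real points of this set into $\cB$ if $\ell<L$, and into $[-\Lambda,\Lambda]^\Sigma$ if $\ell=L$.

\noindent{\bf Which models qualify:}
Affine maps, products, GELU, SiLU, and normalization with a positive stabilizer are real analytic.
Their compositions therefore extend holomorphically near any compact set.
Rescale the states layer by layer, and move the scale of queries and keys into $\rho$.
Rotary embeddings are isometries, so they do not affect $\Lambda$.
Hence every fixed model built from these parts satisfies the assumptions with $\rho$ and $\Lambda$ independent of $n$.
ReLU and hard routing between experts are excluded.

\noindent{\bf Cost model:}
We use the real RAM with elementary functions and uniform random numbers.
The number $T\ge Hd+|\Sigma|$ bounds the time to evaluate one $E_i$, or one $F_{\ell,i}$ at a complex point.
Expected costs of nested calls multiply, by Wald's identity.

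\noindent{\bf Constants:}
Logarithms are natural, and $\kappa:=100\Lambda\rho$.
A coin has \emph{log-odds} $\lambda$ if it shows heads with probability $1/(1+e^{-\lambda})$.

\section{Statement of main results and proof outline}

The first ingredient computes a function of a mean from samples, with no bias and with a sure bound on the output.
The norm on its range is one of those in Section~\ref{sec:setup}.

\begin{lemma}[Proof in Section~\ref{sec:bias}]\label{lem:debias}
Let $\cC$ be a compact convex set of diameter at most $\Delta$ in a finite-dimensional normed space, and let $X\in\cC$ be random with mean $w$.
Let $f$ be holomorphic on $\cC_R$, real on $\cC$, and satisfy $\|f\|\le M$ on $\cC_R$.
For $0<\beta\le1$ put $m=\lceil16\Delta^2/(\beta R^2)\rceil$.
From independent copies of $X$ one can compute a real $Y$ with
\[
\E Y=f(w)\qquad\text{and}\qquad\|Y-f(\bar X)\|\le\beta M\ \text{ always},
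\]
where $\bar X\in\cC$ is an average of copies.
The procedure first draws $r\ge1$ with probability $2^{-r}$.
It then uses $O(mr^5)$ copies and evaluates $f$ at two complex linear combinations of them.
\end{lemma}

\begin{lemma}[Proof in Section~\ref{sec:bias}]\label{lem:softmax}
Let $Z\in[-M,M]^\Sigma$ be random with mean $z$, where $M\ge1$.
One can sample exactly from $\softmax(z)$ using $O(M^4\log|\Sigma|)$ copies of $Z$ in expectation, and $O(|\Sigma|)$ time per copy.
\end{lemma}

For a complex lower triangular $t\times t$ matrix $W$, replace $e^{\rho q_i^Tk_j}$ in~\eqref{eq:model} by $W_{ij}e^{\rho q_i^Tk_j}$, in every layer and head.
The product $q^Tk$ is bilinear, with no conjugation.
Let $\Phi(W)$ be the resulting logits at position $t$, and put $\|W\|=\max_i\sum_j|W_{ij}|$.
Let $\cW$ be the convex set of nonnegative lower triangular matrices with all row sums in $[\frac12,3]$.

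\begin{lemma}[Proof in Section~\ref{sec:weights}]\label{lem:holo}
Let $R=\frac12e^{-2\rho}\kappa^{-L}$. Then $\Phi$ is holomorphic on $\cW_R$ and $\|\Phi\|\le\Lambda+1$ there.
On $\cW$ it is real and $\|\Phi\|\le\Lambda$.
\end{lemma}

\begin{lemma}[Proof in Section~\ref{sec:weights}]\label{lem:sparse}
There is a random $X\in\cW$ with $\Phi(\E X)=z$ and the following property.
At any linear combination of $N$ independent copies that lies in $\cW_R$, one can evaluate $\Phi$ by reading at most $P$ tokens, in time $O(LP^2T)$.
Here $P\ge N$ and $\E P^2=O(L^2N^2\log^2(2N))$.
\end{lemma}

These four statements give the main theorem.

\begin{theorem}\label{thm:exact}
Given random access to $x_1,\dots,x_t$, one can sample exactly from $\softmax(z)$.
The expected number of tokens read is $e^{4\rho}(\Lambda\rho)^{O(L)}\log|\Sigma|$, and the expected time is $e^{8\rho}(\Lambda\rho)^{O(L)}\,T\log|\Sigma|$.
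Repeating with fresh randomness gives an exact generator that stores only the text.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:debias} to $f=\Phi$ and the matrix $X$ of Lemma~\ref{lem:sparse}, with $\cC=\cW$, $\Delta=6$ and $\beta=1$.
By Lemma~\ref{lem:holo} we obtain $Z$ with $\E Z=z$ and $\|Z\|\le2\Lambda+1$, and $m=O(e^{4\rho}\kappa^{2L})$.
All moments of $r$ are finite.
So one copy of $Z$ reads $O(Lm\log m)$ tokens and takes time $O(L^3m^2\log^2m\cdot T)$ in expectation.
Lemma~\ref{lem:softmax} uses $O(\Lambda^4\log|\Sigma|)$ copies.
The factors $L$, $\kappa^L$ and $\log m$ are all at most $(\Lambda\rho)^{O(L)}$.
\end{proof}

\section{Removing the bias}\label{sec:bias}

\textbf{Proof of Lemma~\ref{lem:debias}.}
We first find an exact formula for the bias.
Let $\eps>0$, and let $g$ be holomorphic on $\cC_{R'}$ for some $R'>2\eps$.
Take copies $X_1,\dots,X_N$ with average $\bar X$, and put
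\[
y_j=\tfrac1N\big(X_1+\dots+X_j+(N-j)w\big),\qquad y_0=w,\quad y_N=\bar X .
\]
The increment $y_j-y_{j-1}=(X_j-w)/N$ has mean zero and is independent of $y_{j-1}$.
So the linear term of Taylor's formula vanishes in expectation.
Summing the integral remainders over $j$ gives
\[
\E g(\bar X)-g(w)=\frac1{2N}\,\E\,D^2g\big(y_{j-1}+\tau(X_j-w)/N\big)[X_j-w,\,X_j-w],
\]
where $j$ is uniform in $\{1,\dots,N\}$ and $\tau$ has density $2(1-\tau)$ on $[0,1]$.
By bilinearity we may replace the two directions by $u=X_j-X'$ and $u'=X_j-X''$, where $X',X''$ are fresh copies.
For independent $\zeta,\zeta'$ uniform on the unit circle, Cauchy's formula gives, for $y\in\cC$,
\[
D^2g(y)[u,u']=\frac{\Delta^2}{\eps^2}\,\E\Big[\overline{\zeta\zeta'}\;g\big(y+\tfrac\eps\Delta(\zeta u+\zeta'u')\big)\Big].
\]
Define the phase $\omega=-\overline{\zeta\zeta'}$ and the random affine map
\[
\phi(y)=\tfrac1N\big(X_1+\dots+X_{j-1}+\tau X_j+(N-j+1-\tau)y\big)+\tfrac\eps\Delta(\zeta u+\zeta'u').
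\]
Combining the formulas above,
\begin{equation}\label{eq:step}
g(w)=\E g(\bar X)+\frac{\Delta^2}{2N\eps^2}\,\E\big[\omega\,g(\phi(w))\big].
\end{equation}
The map $\phi$ can be sampled without knowing $w$. By convexity, it increases the distance to $\cC$ by at most $2\eps$.

Now iterate. In round $r\ge1$ use fresh randomness with $\eps_r=R/(4r^2)$ and $N_r=mr^4$.
Call the resulting objects $\bar X_r,\omega_r,\phi_r$, and set $g_0=f$ and $g_r=g_{r-1}\circ\phi_r$.
Since $\sum_r2\eps_r<R$, each $g_{r-1}$ is holomorphic and bounded by $M$ on a neighborhood of radius greater than $2\eps_r$.
The coefficient in~\eqref{eq:step} equals $\alpha=8\Delta^2/(mR^2)\le\beta/2$ in every round.
After $r$ rounds the remainder has norm at most $\alpha^rM$, so
\[
f(w)=\E f(\bar X_1)+\sum_{r\ge1}\alpha^r\,\E\big[\omega_1\cdots\omega_r\,g_r(\bar X_{r+1})\big].
\]
Draw $r$ with probability $2^{-r}$ and output
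\[
Y=f(\bar X_1)+(2\alpha)^r\operatorname{Re}\big(\omega_1\cdots\omega_r\,g_r(\bar X_{r+1})\big).
\]
Its mean is $f(w)$, and the second term has norm at most $\beta M$. The first $r+1$ rounds use $O(mr^5)$ copies. \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:softmax}.}
First suppose we have estimates in $[-M',M']$ with mean $\lambda$, where $M'\ge1$, and want a coin with log-odds $\lambda$.
Let $N$ be a power of two in $[2M',4M')$, and let $f(y)=\frac12\tanh(y/2N)$.
Then $|f|\le\frac18$ on $[-M',M']$, and $|f|\le\frac12\tan\frac12<0.28$ on its $M'$-neighborhood.
Lemma~\ref{lem:debias} with $\beta=1$ uses $O(1)$ estimates in expectation and gives $|Y|<\frac12$.
A coin with heads probability $\frac12+Y$ has log-odds $\lambda/N$.

To double the log-odds of a coin, flip it in pairs until a pair agrees, and report the common outcome.
A pair agrees with probability at least $\frac12$, so this takes at most four flips in expectation.
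After $\log_2N$ doublings we have log-odds $\lambda$, at an expected cost of $O(M'^2)$ estimates.

To sample from $\softmax(z)$, descend a balanced binary tree on $\Sigma$.
The choice between children $S_0$ and $S_1$ has log-odds
\[
\lambda(z)=\log\sum_{y\in S_1}e^{z_y}-\log\sum_{y\in S_0}e^{z_y}.
\]
On the $1$-neighborhood of $[-M,M]^\Sigma$, every term $e^{z_y}$ has argument in $(-1,1)$.
Hence $\lambda$ is holomorphic there and $|\lambda|=O(M)$.
Lemma~\ref{lem:debias} turns $O(M^2)$ copies of $Z$ into an unbiased estimate of $\lambda(z)$ bounded by $M'=O(M)$.
Each level of the tree therefore costs $O(M^4)$ copies. \qed

\section{Reweighting the forward pass}\label{sec:weights}

We need a perturbation bound for one layer. Perturbing the states costs only a factor of order $\rho$.
The factor $e^{2\rho}$ is paid only for perturbing the weights, and so it does not compound with depth.

\begin{lemma}\label{lem:layer}
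Let $\eta\le1/(100\rho)$. Let $s_j^0\in\cB$, and let $s_j$ be complex states with $\|s_j-s_j^0\|\le\eta$.
Let $(W^0_{ij})_j$ be nonnegative and not all zero, with $\sum_j|W_{ij}-W^0_{ij}|\le\eta e^{-2\rho}\sum_jW^0_{ij}$.
Then the denominator of the weighted attention output $a_i$ is nonzero, and $\|a_i-a_i^0\|\le14\rho\eta$.
\end{lemma}
\begin{proof}
Each product $q_i^Tk_j$ moves by at most $3\eta$, so each exponential is multiplied by a number within $4\rho\eta$ of $1$.
The unperturbed denominator $B^0$ is at least $e^{-\rho}\sum_jW^0_{ij}$.
Put $c_j=W_{ij}e^{\rho q_i^Tk_j}/B^0$, and let $c_j^0$ be the unperturbed attention probabilities. Then
\[
\sum_j|c_j-c_j^0|\le4\rho\eta+(1+4\rho\eta)\eta\le6\rho\eta\le0.06 .
\]
So $|\sum_jc_j|\ge0.94$ and $\sum_j|c_j|\le1.06$. Since $\sum_jc_j^0(v_j^0-a_i^0)=0$,
\[
(a_i-a_i^0)\sum_jc_j=\sum_j(c_j-c_j^0)(v_j^0-a_i^0)+\sum_jc_j(v_j-v_j^0).
\]
The right side has norm at most $12\rho\eta+1.06\eta$, which gives the claim.
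\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:holo}.}
For $W^0\in\cW$, each attention output is a convex combination of values.
So all states stay in $\cB$, and $\Phi(W^0)\in[-\Lambda,\Lambda]^\Sigma$.
Let $\|W-W^0\|<R$ and $\eta_\ell=\kappa^{\ell-L-1}$.
We show by induction that the states entering layer $\ell$ in the two passes differ by at most $\eta_\ell$.

They are equal for $\ell=1$.
For $\ell\le L$ we have $\kappa^{-L}\le\eta_\ell\le1/\kappa$, so Lemma~\ref{lem:layer} applies.
The argument of $F_{\ell,i}$ moves by at most $14\rho\eta_\ell<1/\Lambda$ and stays in its domain.
Its value moves by at most $14\Lambda\rho\eta_\ell\le\eta_{\ell+1}$.
Thus $\|\Phi(W)-\Phi(W^0)\|\le1$. No denominator vanishes, so $\Phi$ is a composition of holomorphic maps. \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:sparse}.}
Let $b(i)=\lfloor\log_2i\rfloor$, and call $\{2^b,\dots,2^{b+1}-1\}$ block $b$.
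Choose a uniform position $J_b$ in every block.
Independently choose a window $u\ge1$ with $\Pr[u\ge g]=(2/3)^{g-1}$ for $g\ge1$.
For $j\le i\le t$ and $g=b(i)-b(j)$, set
\[
X_{ij}=\frac{2^{-g}}{\Pr[u\ge g]}\cdot\mathbf 1[\,j=J_{b(j)}\,]\cdot\mathbf 1[\,g\le u\,].
\]
Then $\E X_{ij}=2^{-b(i)}$. Scaling a row does not change attention, so $\Phi(\E X)=z$.
Every row sum is at most $1+\sum_{g\ge1}2^{-g}(3/2)^{g-1}=3$.
For $i>1$ the term with $g=1$ is always present and equals $\frac12$, and $X_{11}=1$. Hence $X\in\cW$.

Consider $N$ copies, and let $u^*$ be their largest window.
In any linear combination, row $i$ is supported on sampled positions at most $u^*$ blocks before $i$.
After $L$ layers, the output thus depends only on position $t$ and on sampled positions in blocks $b\ge b(t)-Lu^*$.
There are at most $P=1+N(Lu^*+1)$ of these, and we never draw the other $J_b$.
Computing the states on which the output depends takes time $O(LP^2T)$.
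Finally $\E(u^*)^2=O(\log^2(2N))$, because the windows have geometric tails. \qed

\section{Attention scores of logarithmic size}

The factor $e^{4\rho}$ comes from looking for heavy keys blindly.
We now propose positions from approximate keys, and correct the proposals using the text.

\begin{lemma}\label{lem:proposal}
Let $c\ge1$ and $\rho\le c\log n$.
There is a hashing data structure for up to $n$ keys of norm at most $1$, with insertion time $\tilde O(dn^{1/4})$ and the following guarantee.
A request $(q,i)$ with $\|q\|\le1$ is answered as by an ideal sampler, which ignores the hash functions and returns $j\le i$ with probability proportional to $e^{\rho q^Tk_j}$.
If the keys and the request are independent of the hash functions, this fails with probability at most $n^{-19}$.
The expected time spent outside the failure event is $\tilde O(dn^{1-1/(70c)})$.
\end{lemma}
\begin{proof}
Let $y_j=\rho q^Tk_j$, $B=\sum_{j\le i}e^{y_j}$ and $\Delta=\frac14\log n$.
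Let $\theta$ be the largest score among $\lceil\sqrt n\rceil$ uniform positions $j\le i$.
In expectation at most $\sqrt n$ scores exceed $\theta$, and $\E e^\theta\le2\sqrt nB/i$.
Call $j$ \emph{heavy} if $y_j>\theta+\Delta$.

Given the list of heavy keys, use rejection sampling.
The envelope puts mass $e^{y_j}$ on each heavy key, and additional mass $e^{\theta+\Delta}$ on every $j\le i$.
The output has the required law.
The expected number of trials is at most $1+\E[ie^{\theta+\Delta}/B]=O(n^{3/4})$.
The ideal sampler finds the heavy keys by brute force. It remains to find them by hashing.

Map keys and queries to the unit vectors
\[
\tfrac1{\sqrt2}\big(k,\sqrt{1-\|k\|^2},0,1\big)\qquad\text{and}\qquad\tfrac1{\sqrt2}\big(q,0,\sqrt{1-\|q\|^2},1\big).
\]
A random hyperplane~\cite{Cha02} leaves a pair with score $y$ on the same side with probability $p(y)=1-\frac1\pi\arccos\frac{1+y/\rho}2$.
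Note that $\frac12\le p\le1$ and $p'\ge1/(2\pi\rho)$.
Keep $\lceil20\cdot2^\nu\log n\rceil$ tables, each using $\nu=\lceil\frac14\log_2n\rceil$ hyperplanes, with buckets ordered by position.

If $\theta+\Delta\ge\rho$, no key is heavy.
Otherwise let $p_1=p(\theta+\Delta)$, and scan the query's bucket up to position $i$ in $\lceil20p_1^{-\nu}\log n\rceil$ tables.
Each heavy key is missed with probability at most $n^{-20}$.
Keys with score above $\theta$ cause $\tilde O(n^{3/4})$ collisions in expectation. For the other keys, the expected number is
\[
\tilde O\big(n\,(p(\theta)/p_1)^\nu\big)\le\tilde O\big(n\,e^{-\nu\Delta/(2\pi\rho)}\big)\le\tilde O\big(n^{1-1/(70c)}\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:hash}
Let $c\ge1$ and $\rho\le c\log n$.
There is an $n^{-10}$-lossless generator whose expected time, including the processing of the prompt, is
\[
n^{2-1/(70c)}\,(\Lambda\rho H\log n)^{O(L)}\,T\log|\Sigma|.
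\]
\end{theorem}
\begin{proof}
The cache holds a state $\tilde s_j^\ell\in\cB$ for every position and every layer $\ell\le L$.
Call it \emph{accurate} if always $\|\tilde s_j^\ell-s_j^\ell\|\le1/(2\rho)$.
In that case the score errors $\lambda_{ij}=\rho(q_i^Tk_j-\tilde q_i^T\tilde k_j)$ lie in $[-1,1]$.
We first describe an ideal generator, which has an accurate cache and uses the ideal sampler on the cached queries and keys.

\emph{Estimating states.}
We build procedures $\Est(\ell,i)$ that return unbiased estimates of $s_i^\ell$, of norm at most $1+1/(2\Lambda)$ for $\ell\le L$.
The procedure $\Est(1,i)$ reads $x_i$ and is exact. Given $\Est(\ell,\cdot)$, proceed as follows.
\begin{enumerate}
\item Independent calls to $\Est(\ell,i)$ and $\Est(\ell,j)$ give an unbiased estimate of $\lambda_{ij}$, bounded by $3\rho$.
By Lemma~\ref{lem:softmax}, $O(\rho^4)$ such estimates give a coin with log-odds $\lambda_{ij}-2\le-1$.
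\item Propose $j$ with probability proportional to $e^{\rho\tilde q_i^T\tilde k_j}$.
Run a $\pm1$ walk from $0$ that steps up when this coin shows heads, and accept $j$ if the walk ever reaches $+1$.
By the gambler's ruin formula, this has probability $e^{\lambda_{ij}-2}\ge e^{-3}$.
Repeat until some $j$ is accepted. It is distributed exactly as the true attention weights.
\item The value part of a fresh call $\Est(\ell,j)$ is then unbiased for the output of this head.
Doing this for every head, and calling $\Est(\ell,i)$, gives an unbiased estimate $X$ of $(s_i^\ell,a_i^\ell)$ of norm at most $1+1/(2\Lambda)$.
\item Apply Lemma~\ref{lem:debias} to $X$ and $F_{\ell,i}$, with $R=1/(2\Lambda)$ and $\beta=1/(4\Lambda)$.
This uses $O(\Lambda^3)$ copies in expectation and defines $\Est(\ell+1,i)$.
For $\ell<L$ we have $M=2$ and $F_{\ell,i}(\bar X)\in\cB$, so the norm bound holds.
For $\ell=L$ the output has norm at most $2\Lambda+1$.
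\end{enumerate}

\emph{Generating.}
The procedure $\Est(\ell,i)$ uses the cache only below layer $\ell$ and up to position $i$.
When token $i$ arrives, go through $\ell=1,\dots,L$.
Let $\tilde s_i^\ell$ be the average of $O(\rho^2\log n)$ calls to $\Est(\ell,i)$, projected onto $\cB$.
By Hoeffding's inequality in Hilbert space~\cite{Pin94}, each part is accurate except with probability $n^{-20}$.
The ideal generator replaces an inaccurate entry by the true state.
It draws the next token by applying Lemma~\ref{lem:softmax} to $\Est(L+1,i)$. This generator is exact.

\emph{Implementation.}
The real generator keeps the entries as computed and uses Lemma~\ref{lem:proposal} for proposals.
It rejects as soon as a walk reaches $-\lceil20\log n\rceil$.
A walk then takes $O(\log n)$ steps in expectation, and its verdict changes with probability at most $n^{-20}$.
The expected number of calls, walks and proposals per token is at most $\Gamma=(\Lambda\rho H\log n)^{O(L)}\log|\Sigma|$.
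We may assume $\Gamma\le n$, since otherwise direct evaluation meets the time bound.

Couple the two generators until the first failure of an entry, a walk or a proposal.
The whole run of the ideal generator is independent of the hash functions, so Lemma~\ref{lem:proposal} applies to each of its requests.
A failure therefore occurs with probability $O(n^{-17})$.
The expected time before it is at most some $\mathcal T$ of the claimed order.
Abort after time $2n^{10}\mathcal T$.
By Markov's inequality the outputs differ with probability at most $n^{-10}$ for large $n$, and the expected time is $O(\mathcal T)$.
\end{proof}

\section{Generation in one pass}

A \emph{one-pass} generator cannot reread the prompt or its own output.
We count the bits it retains between consecutive tokens, and we place no limit on its running time.
We use the following halving theorem, in a slightly weakened form.

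\begin{fact}[{\cite[Theorem 3]{LAK26}}]\label{fact:halve}
Let $\rho\ge2$. Every finite set $P$ of key-value pairs of norm at most $1$ in $\R^d$ has a subset $P'$ with $|P'|\le|P|/2$ such that, for all $\|q\|\le\rho$,
\[
\Big\|\sum_Pe^{q^Tk}v-2\sum_{P'}e^{q^Tk}v\Big\|=O(\sqrt d\,\rho e^\rho).
\]
\end{fact}

\begin{theorem}\label{thm:stream}
For $0<\delta<1$ there is a one-pass $\delta$-lossless generator that retains
\[
\delta^{-1}e^\rho\sqrt n\cdot Hd^{3/2}(\Lambda\rho)^{O(L)}\polylog(nd/\delta)
\]
bits. Here the maps $F_{\ell,i}$ need only be $\Lambda$-Lipschitz on $\cD$.
\end{theorem}
\begin{proof}
\emph{One head.}
For a set $P$ of pairs with weights $w$, write $A(q,P)=\sum we^{q^Tk}(v,1)/\sqrt2$ and $B(q,P)=\sum we^{q^Tk}$.
Call $P'$ an $\eta$-approximation of $P$ if $\|A(q,P')-A(q,P)\|\le\eta B(q,P)$ for all $\|q\|\le\rho$.
This notion is preserved by disjoint unions.
Since $B/\sqrt2$ is a coordinate of $A$, a chain of approximations with $\sum\eta\le\frac14$ is a $2\sum\eta$-approximation.
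Such a chain changes attention by $O(\sum\eta)$.

Suppose $m<|P|\le2m$, the weights are powers of two, and their sum is at most $n$.
Some weight $w$ is shared by $N=\Omega(m/\log n)$ pairs. Let $\bar k$ be their mean key.
By convexity, $B(q,P)\ge wNe^{q^T\bar k}$.
Their mean squared distance to $\bar k$ is at most $1$.
By Markov's inequality, at least $N/(2\rho)$ of them lie within $1+1/\rho$ of $\bar k$.
Apply Fact~\ref{fact:halve} to these pairs, with keys $(k-\bar k)/(1+1/\rho)$ and query radius $\rho+1$, and double the weights of the survivors.
The error is $O(we^{q^T\bar k}\sqrt d\,\rho e^\rho)$, so this step has $\eta=O(\sqrt d\,\rho e^\rho\log n/m)$.
The total weight does not increase, and after $O(\rho\log n)$ steps at most $m$ pairs remain.

Use this reduction in the merge-and-reduce scheme~\cite{BS80}, which has $O(\log n)$ levels.
We obtain a deterministic summary of $O(\sqrt d\,\rho^2e^\rho\log^4n/\eps)$ pairs.
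At every time it answers every query with error at most $\eps$.

\emph{The whole model.}
Let $\eps=\delta\kappa^{-L}/\sqrt n$.
Run the model with such a summary in each head, and round each state to a point of $\cB$ within distance $\eps$.
A stored pair then takes $O(d\log(nd/\eps))$ bits.
Let $e_\ell$ be the largest error of a state entering layer $\ell$.
Then $e_1\le\eps$, and Lemma~\ref{lem:layer} with unchanged weights gives $e_{\ell+1}\le\Lambda(14\rho e_\ell+\eps)+\eps$.
By induction $e_\ell\le\eps\kappa^{\ell-1}$, so that lemma applies throughout.
The logits are thus within $\delta/\sqrt n$ of the truth, for every text.
By Hoeffding's lemma, each step contributes at most $\delta^2/(2n)$ to the Kullback--Leibler divergence.
The chain rule and Pinsker's inequality finish the proof.
\end{proof}

\section{Lower Bounds}

We first show that Theorem~\ref{thm:stream} is nearly optimal.
As in~\cite{LAK26,CFI26} we reduce from \textsc{Indexing}.
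In this problem Alice holds $N$ bits, and Bob must recover a bit of his choice from one message.
Success probability $2/3$ requires $\Omega(N)$ bits~\cite{KNR99}.
Our instance makes the interference between keys cancel exactly.

\begin{theorem}\label{thm:streamLB}
Let $p\ge1$ be an integer and $n\ge(320p)^{2p}$.
There is a model with $L=H=1$, $d\le n^{1/p}$, $|\Sigma|\le n$ and $\Lambda=O(p\log n)$ for which every one-pass $\frac1{10}$-lossless generator retains
$\Omega\big((640p)^{-p}\min\{n,e^\rho\sqrt n\}\big)$ bits.
For $p=\lceil\sqrt{\log n}\rceil$, the width and the loss are both $n^{o(1)}$.
\end{theorem}
\begin{proof}
By shrinking the queries we may assume $\rho\le\frac12\log n$.
Let $M=\lfloor(e^\rho\sqrt n)^{1/p}/(320p)\rfloor$ and $N=M^p$.
For $j\in[M]^p$ and $\sigma\in\{\pm1\}^p$ define
\[
k_{j,\sigma}=p^{-1/2}(\sigma_1e_{j_1},\dots,\sigma_pe_{j_p})\in\R^{pM},\qquad u_j=k_{j,(1,\dots,1)} .
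\]
A \emph{data token} $(j,\sigma,b)$, with $b=\pm1$, has key $k_{j,\sigma}$ and scalar value $b\prod_l\sigma_l$.
A \emph{probe token} $(i,y)$, with $y=\pm1$, has query and residual $u_i$. All other parts of the states are zero.
Given residual $h$ and attention output $a$, the logit of probe $(i',y')$ is $3p\log n\cdot h^Tu_{i'}+y'a$.
Data tokens have logit $0$.

Alice holds signs $(b_j)_{j\in[M]^p}$.
She feeds the generator each token $(j,\sigma,b_j)$ exactly $g=\lfloor n/(2(2M)^p)\rfloor$ times, and sends its memory.
This fills between a quarter and a half of the $n$ positions.
Bob appends the probe $(i,+1)$ and generates the rest, which is at least $n/3$ tokens.

Consider the true model. Since $u_i^Tu_{i'}\le1-1/p$ for $i'\ne i$, all these tokens are probes with index $i$, except with probability $O(1/n)$.
The attention numerator at such a token is
\[
g\sum_jb_j\prod_{l=1}^p\ \sum_{\sigma_l=\pm1}\sigma_le^{(\rho/p)\sigma_l\mathbf 1[j_l=i_l]}=g\,b_i\,\big(2\sinh(\rho/p)\big)^p .
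\]
The data tokens contribute $g(2M-2+2\cosh(\rho/p))^p$ to the denominator, and the probes at most three times as much.
We have $\sinh(\rho/p)\ge e^{\rho/p}/(4p)$ and $M+e^{\rho/p}\le e^{\rho/p}n^{1/(2p)}/(160p)$. Hence
\[
b_i\,a\ge\frac14\Big(\frac{\sinh(\rho/p)}{M+e^{\rho/p}}\Big)^p\ge\frac{10}{\sqrt n}.
\]
Each generated sign equals $b_i$ with probability $\frac12(1+\tanh|a|)\ge\frac12+3/\sqrt n$, independently of the earlier signs.
By Hoeffding's inequality their majority is $b_i$ with probability at least $0.99$.
With the generator in place of the model, Bob still succeeds with probability above $2/3$. The memory therefore has $\Omega(N)$ bits.
\end{proof}

The next theorem concerns samplers that, as in Theorem~\ref{thm:exact}, have only the model and random access to a text of length $t$.

\begin{theorem}\label{thm:readLB}
There are models with $d=H=1$ and $|\Sigma|=2$ that have the following properties.
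\begin{enumerate}
\item[(i)] For any $\rho$, $L$ and $\Lambda\ge8$, sampling the next token within distance $1/50$ requires $\Omega(\min\{t,e^{2\rho}(\Lambda/8)^L\})$ expected reads on some text.
\item[(ii)] If the map $a\mapsto|a|$ is allowed, exact sampling requires $\Omega(\sqrt t)$ expected reads, with one layer of uniform attention.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Token $0$ has key $-1$ and value $0$. Token $1$ has key and value $1$. All queries are $1$.
The $L$ maps apply $y\mapsto\tanh(\Lambda y/4)$ repeatedly to the first attention output, and the result is the log-odds of the next token.
For $y\ge0$ this map is at least $\min\{\Lambda y/8,\frac12\}$.

The all-zero text has log-odds $0$.
Let $\varphi=e^{-2\rho}(\Lambda/8)^{-L}$, and place $\lceil\varphi t\rceil$ ones at random.
The first attention output is then at least $\frac12(\Lambda/8)^{-L}$, so the log-odds is at least $\frac12$.
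The two output laws differ by more than $0.12$.
Hence the sampler, run on the all-zero text, must read one of the random positions with probability at least $0.08$.
This takes $\Omega(t/\lceil\varphi t\rceil)$ reads in expectation.

(ii) Let the tokens be uniform signs with sum $S$, and let the log-odds be $|S|/t$.
Suppose the sampler reads $\tau$ distinct signs, with sum $S_\tau$, and outputs $I\in\{0,1\}$.
The unread signs remain uniform, so
\[
\E[I(S^2-t)]=\E[I(S_\tau^2-\tau)]\le\E S_\tau^2=\E\tau .
\]
By exactness, the left side is the covariance of $S^2$ and $1/(1+e^{-|S|/t})$.
The logistic function has slope at least $\frac16$ on $[0,1]$.
With $S'$ an independent copy of $S$, the covariance is at least $\frac1{12t}\E[(|S|-|S'|)(S^2-S'^2)]=\Omega(\sqrt t)$.
\end{proof}

Finally, the restriction $\rho=O(\log n)$ in Theorem~\ref{thm:hash} is necessary. We adapt the reduction of~\cite{AS23}.
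It rests on Rubinstein's theorem~\cite{Rub18}, which assumes SETH (here for randomized algorithms).
The theorem states that for every $\gamma>0$ there is $\eps>0$ with the following property.
Given two sets of $N$ vectors in $\{0,1\}^d$, where $d=O(\log N)$, approximating their smallest Hamming distance within $1+\eps$ requires time $\Omega(N^{2-\gamma})$.

\begin{theorem}\label{thm:seth}
Assume SETH. For every $\gamma>0$ there is a constant $c$ such that sampling one token within distance $1/50$, after a prompt of length $n$, cannot be done in time $O(n^{2-\gamma})$.
This holds for $\rho\le c\log n$, $L=2$, $H=1$, $d=O(\log n)$ and $\Lambda=|\Sigma|=2$, with the embeddings $E_i$ given as a table.
\end{theorem}
\begin{proof}
Assume $\gamma<\frac12$, and take $\eps$ from Rubinstein's theorem for $\gamma/2$.
It suffices to distinguish distance at most $r$ from distance at least $(1+\eps)r$, for each $r\le d/(1+\eps)$.
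If $r\le\eps'd$ for a small constant $\eps'$, enumerating Hamming balls takes time $O(N^{3/2})$.
Otherwise rescale the coordinates to $\pm d^{-1/2}$.
We must now distinguish a pair with inner product at least $\theta+\eta$ from all inner products being at most $\theta-\eta$.
Here $\theta\in[-1,1]$ is known and $\eta=\eps\eps'$.

Use $n=2N$ positions. The first $N$ hold the vectors $x$ of one set, with key $(x,0)$ and value $1$.
The last $N$ hold the vectors $y$ of the other set, with query $(y,1)/\sqrt2$, key $(0,\theta)$ and value $0$.
Take $\rho=c\log n$ with $c$ a large multiple of $1/\eta$.
In the first case, one of the last $N$ attention outputs is at least $0.99$. In the second case, all of them are at most $0.01$.

In the second layer, give these positions key and value $\tanh(a)$, give the others key and value $0$, and let all queries be $1$.
The output at the last position is within $(\log n)/\rho$ of the largest value.
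So it is at least $0.65$ in the first case and at most $0.01$ in the second.
Use it as the log-odds of the next token. Then $O(\log n)$ samples distinguish the cases with high probability.
\end{proof}

\section{Discussion}
For smooth transformers of constant depth and width $n^{o(1)}$, the cost of lossless generation is governed by the ratio of $\rho$ to $\log n$.
It is almost linear, and even exact, when the ratio tends to zero.
It is truly subquadratic when the ratio is bounded, and under SETH it is essentially quadratic otherwise.
Keeping the raw text matters. With it no cache is needed for bounded $\rho$, while without it about $\sqrt n$ bits are necessary in the worst case.

Two gaps remain. The number of tokens read lies between $e^{2\rho}$ and $e^{4\rho}$ in its dependence on $\rho$, and we have not optimized the exponent in Theorem~\ref{thm:hash}.
The factor $\kappa^L$ is a worst-case bound on how errors grow through the layers.
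The proof of Theorem~\ref{thm:exact} uses only the radius of the neighborhood on which $\Phi$ is holomorphic and bounded.
Any model for which a larger radius can be certified has a correspondingly faster exact sampler.

\end{document}
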